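# A one-table proof of Giraudo's theorem on pluriassociative and polydendriform operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo found a quadratic presentation of the pluriassociative operad $\mathsf{Dias}_\gamma$, showed that it is Koszul with a PBW basis of hook trees, and described its Koszul dual $\mathsf{Dendr}_\gamma$. We derive all of this from one five-row table. The idea is to evaluate each tree a second time, with addition in place of maximum. The inductive case analysis of the original proof then becomes five comparisons of three-digit numbers.

## 1. The theorem

Operads are nonsymmetric, over a field of characteristic zero, and we identify a set-operad with its linear span. Fix $\gamma\ge0$ and put $[\gamma]=\{1,\dots,\gamma\}$.

For a monoid $M$, the nonempty words over $M$ form an operad $\mathsf TM$ with
$$u\circ_i v=u_1\cdots u_{i-1}\,(u_iv_1)\cdots(u_iv_m)\,u_{i+1}\cdots u_n .$$

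Let $F$ be the free set-operad on binary generators $\dashv_a,\vdash_a$, $a\in[\gamma]$. We call its elements *trees* and write $\bullet$ for a leaf. *Vertex* and *edge* always mean internal vertex and internal edge. By definition, $\mathsf{Dias}_\gamma$ is the image of the morphism
$$\operatorname{val}:F\to\mathsf T(\{0,\dots,\gamma\},\max),\qquad \dashv_a\ \mapsto\ 0a,\qquad \vdash_a\ \mapsto\ a0 .$$

For possibly empty words $u=u_1\cdots u_k$ and $v=v_1\cdots v_l$ over $[\gamma]$, put
$$\operatorname{comb}(u)=\bullet\vdash_{u_1}(\bullet\vdash_{u_2}(\cdots(\bullet\vdash_{u_k}\bullet))),$$
$$\operatorname{hook}(u0v)=(\cdots(\operatorname{comb}(u)\dashv_{v_1}\bullet)\cdots)\dashv_{v_l}\bullet .$$
The trees $\operatorname{hook}(u0v)$ are the *hooks*. The value of $\operatorname{hook}(u0v)$ is $u0v$.

A *monomial order* is a total order on the trees of each arity for which every $\circ_i$ is strictly increasing in both arguments. A set of trees representing a basis of a quotient of $F$ is a *PBW basis* [H] if:

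- a tree belongs to it exactly when all its two-vertex subtrees do;
- for some monomial order, every other tree equals, in the quotient, a linear combination of smaller basis trees.

An *edge-valued tree* is a planar binary tree with at least one vertex and with edges labelled in $[\gamma]$. We write it as $\langle A,p,q,B\rangle$, where the left and right subtrees $A,B$ are joined to the root by edges labelled $p,q$. A subtree may be empty, in which case its label is $\infty$. The bracket is extended linearly in $A$ and $B$.

**Theorem** (Giraudo [G]).

**(a)** *The words with exactly one $0$ form a basis of $\mathsf{Dias}_\gamma$. This operad is presented by the generators $\dashv_a,\vdash_a$ and the relations "left side = right side" of Table 1 below.*

**(b)** *The hooks form a PBW basis, and $\mathsf{Dias}_\gamma$ is Koszul. Hence so is $\mathsf{Dendr}_\gamma:=\mathsf{Dias}_\gamma^{\,!}$.*

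**(c)** *The operad $\mathsf{Dendr}_\gamma$ is presented by generators $\prec_p,\succ_p$, $p\in[\gamma]$, and the relations*
$$(x\succ_p y)\prec_q z=x\succ_p(y\prec_q z),\tag{D1}$$
$$(x\prec_p y)\prec_q z=x\prec_{\min(p,q)}(y\prec_q z+y\succ_p z),\tag{D2}$$
$$x\succ_p(y\succ_q z)=(x\succ_p y+x\prec_q y)\succ_{\min(p,q)}z.\tag{D3}$$

**(d)** *We have $\dim\mathsf{Dendr}_\gamma(n)=\gamma^{n-1}\frac1{n+1}\binom{2n}n$. The free $\mathsf{Dendr}_\gamma$-algebra on one generator has the edge-valued trees as a basis, with products*
$$\langle A,p,q,B\rangle\prec_a S=\langle A,\ p,\ \min(a,q),\ B\prec_aS+B\succ_qS\rangle,$$
$$S\succ_a\langle A,p,q,B\rangle=\langle S\succ_aA+S\prec_pA,\ \min(a,p),\ q,\ B\rangle.$$
*The two-term sum is read as $S$ when $B$, respectively $A$, is empty.*

The central result is (a) and (b), which are Proposition 2.1.1 and Theorems 2.2.6 and 2.3.1 of [G]. Parts (c) and (d) are Theorem 4.1.4, Proposition 4.1.2 and Theorem 4.2.3.

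### Previous proofs

The case $\gamma=1$ is due to Loday [L]; a Gröbner basis proof of Koszulity in that case is in [M]. For general $\gamma$, the only proof of the whole theorem that I know is Giraudo's [G, G1, G2].

Giraudo obtains the presentation in (a) through five lemmas. The main one rewrites a tree into a hook by induction on the arity. It applies the induction hypothesis to both subtrees and again to a truncated tree, and it has two cases with two subcases each. Part (b) is then deduced from the criterion of Hoffbeck and Dotsenko–Khoroshkin [H, DK]. That lemma shows only that *some* rewriting sequence terminates, whereas the criterion needs all of them to terminate, and no monomial order is given. For (d), he inverts the Hilbert series and verifies (D1)–(D3) on trees, using a second induction.

Relations (D1)–(D3) define dendriform family algebras over the semigroup $([\gamma],\min)$, and the free algebra has since been described for any semigroup [ZGM, F]. The sufficient condition for Koszulity given in [F] holds for a finite semigroup only if it is a group, which excludes $\gamma\ge2$.

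### What is new

The new ingredient is the weight $\dashv_a\mapsto04$, $\vdash_a\mapsto11$. It replaces the inductive case analysis and supplies the missing monomial order. Used in the opposite direction, it also gives the basis in (d). The proof checks no critical pairs, inverts no series, and does not need to verify the axioms on edge-valued trees.

The hooks and the orientation of the relations are Giraudo's. Ordering trees by a morphism to a word operad is an idea of Dotsenko [D]. Section 3 is the filtration argument of Priddy [P] and Hoffbeck [H]. It is written out so that the PBW criterion need not be quoted.

No result of [G] is used. We use the existence of a monomial order, such as the path-lexicographic one [H, DK], and the following textbook facts [LV, Chapter 7].

> **(K)** Let $P$ be a finitely generated binary quadratic operad, and grade its bar complex by the number of vertices. In arity $n\ge2$, the homology in the top degree $n-1$ has dimension $\dim P^!(n)$. The operad $P$ is Koszul if and only if there is no other homology in these arities, and then $P^!$ is also Koszul.

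## 2. The presentation and the PBW basis

Define the *weight* of a tree by the operad morphism
$$\operatorname{wt}:F\to\mathsf T(\mathbb N,+),\qquad \dashv_a\ \mapsto\ 04,\qquad \vdash_a\ \mapsto\ 11 .$$
Compare words of equal length lexicographically. In $\mathsf T(\mathbb N,+)$ each $\circ_i$ is strictly increasing in both arguments. Indeed, if we increase one argument, the first changed letter of the result comes from the first changed letter of that argument, and it grows by the same amount.

**Table 1.** Here $a,b\in[\gamma]$ are arbitrary and $c=\max(a,b)$.

| | left side | right side | val of both | wt(left) > wt(right) |
|---|---|---|---|---|
| 1 | $x\vdash_a(y\dashv_b z)$ | $(x\vdash_a y)\dashv_b z$ | $a0b$ | $115>114$ |
| 2 | $x\dashv_a(y\vdash_b z)$ | $(x\dashv_c y)\dashv_a z$ | $0ca$ | $055>044$ |
| 3 | $x\dashv_a(y\dashv_b z)$ | $(x\dashv_a y)\dashv_c z$ | $0ac$ | $048>044$ |
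| 4 | $(x\dashv_b y)\vdash_a z$ | $x\vdash_a(y\vdash_c z)$ | $ac0$ | $151>122$ |
| 5 | $(x\vdash_b y)\vdash_a z$ | $x\vdash_c(y\vdash_a z)$ | $ca0$ | $221>122$ |

Separating the cases $a<b$ and $b\le a$ gives the list of relations in [G, Theorem 2.2.6].

Call an edge *bad* if its two endpoints form a left side in the table, and *good* otherwise. To *rewrite* a bad edge is to replace this left side by the corresponding right side. The last two columns show:

$$\text{Rewriting preserves the value of a tree and strictly lowers its weight.}\tag{$*$}$$

Ignoring subscripts, there are eight kinds of edge, and five are bad. The three good kinds are
$$\dashv\circ_1\dashv,\qquad \dashv\circ_1\vdash,\qquad \vdash\circ_2\vdash .$$
So a tree has no bad edge exactly when it is a left comb of $\dashv$'s ending in a right comb of $\vdash$'s, that is, a hook.

**Proof of (a).** There are finitely many trees of each arity. By $(*)$, every sequence of rewritings of a tree $t$ therefore stops, and it stops at a hook of value $\operatorname{val}(t)$. Now $\operatorname{val}$ maps the hooks bijectively onto the words with exactly one $0$. So these words are the image of $\operatorname{val}$. Moreover, two trees of the same value rewrite to the same hook, so they are congruent modulo the relations. Conversely, congruent trees have the same value by $(*)$. ∎

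**Proof that the hooks form a PBW basis.** They form a basis by (a). A tree is a hook exactly when all its edges are good, that is, when all its two-vertex subtrees are hooks. Order the trees by weight, and break ties by any monomial order. This is again a monomial order. By $(*)$, every tree that is not a hook is equal in $\mathsf{Dias}_\gamma$ to a smaller hook. ∎

## 3. Koszulity

Fix $n\ge2$. The bar complex $C$ of $\mathsf{Dias}_\gamma$ in arity $n$ has as basis the planar trees with $n$ leaves in which every vertex has some number $k\ge2$ of children and is labelled by a word of $\mathsf{Dias}_\gamma(k)$. The differential is a signed sum over the edges. Each term contracts one edge and composes the labels at its ends.

Substitute for each label its hook, and remember the set $X$ of original edges. This identifies the basis of $C$ with the pairs $(t,X)$, where $t\in F(n)$ and $X$ is a set of edges of $t$ containing all the bad ones. The degree of $(t,X)$ is $|X|+1$.

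Contracting $e\in X$ merges two of the hooks into which $X$ cuts $t$.

- If $e$ is good, the merged piece is a hook, and the result is $(t,X\setminus e)$.
- If $e$ is bad, the merged piece must be rewritten into its hook. By $(*)$, the result is a pair $(t',X')$ with $\operatorname{wt}(t')<\operatorname{wt}(t)$.

Thus $\operatorname{wt}(t)$ defines a finite filtration of $C$. The associated graded complex is $\bigoplus_tC_t$, where $C_t$ is spanned by the pairs $(t,X)$ and
$$d(t,X)=\sum_{e\in X\text{ good}}\pm(t,X\setminus e).$$

Suppose that $t$ has a good edge $e$. The pairs with $e\notin X$ span a subcomplex of $C_t$, and removing $e$ maps the other pairs bijectively onto these. So $C_t$ is the cone of an isomorphism and is acyclic.

Otherwise $t$ is *all-bad*: its $n-2$ edges are all bad. Then $C_t$ is one-dimensional and lies in degree $n-1$.

The homology of $C$ is therefore concentrated in degree $n-1$, where its dimension is the number of all-bad trees. By (K), this completes the proof of **(b)** and also shows that
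$$\dim\mathsf{Dendr}_\gamma(n)=\#\{\text{all-bad trees of arity }n\}.\tag{$**$}$$
This equality is trivially true for $n=1$ as well. ∎

## 4. The dual operad

As in [G], the Koszul dual has the same generators and the relation space $R^\perp$, where $R$ is the relation space of $\mathsf{Dias}_\gamma$. In the scalar product used here, distinct trees of arity 3 are orthogonal. The square $\varepsilon(t)$ of a tree $t$ is $1$ for the shape $(xy)z$ and $-1$ for the shape $x(yz)$.

**Proof of (c).** By (a), $R$ is spanned by the differences of arity-3 trees of equal value. So $\sum\lambda_t\,t$ lies in $R^\perp$ exactly when $\varepsilon(t)\lambda_t$ depends only on $\operatorname{val}(t)$. Hence $R^\perp$ has the basis
$$r_w=\sum_{\operatorname{val}(t)=w}\varepsilon(t)\,t,\qquad w\text{ a word of }\mathsf{Dias}_\gamma(3).$$
(This is Giraudo's first presentation [G, Theorem 4.1.1], after correcting misprinted subscripts in its fourth and fifth relations.)

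Put
$$\prec_p\ =\sum_{a\le p}\dashv_a,\qquad \succ_p\ =\sum_{a\le p}\vdash_a .$$
Sum each of $r_{i0j}$, $r_{0ij}$ and $r_{ij0}$ over $i\in[p]$ and $j\in[q]$. In each case the hooks add up to the left side of (D1), (D2) and (D3), respectively. The other trees have the opposite sign, and the value column of Table 1 lists them. With $m=\min(p,q)$:

- Row 1 occurs for $a\le p$, $b\le q$. This gives the right side of (D1).
- Row 2 occurs for $a\le m$, $b\le p$, and row 3 for $a\le m$, $b\le q$. This gives the right side of (D2).
- Row 4 occurs for $a\le m$, $b\le q$, and row 5 for $a\le m$, $b\le p$. This gives the right side of (D3).

Passing to partial sums is an invertible change of basis, both for the generators and for the relations. ∎

**Proof of (d).** The relation $r_w$ contains exactly one hook, and all its other trees have larger weight. So in $\mathsf{Dendr}_\gamma$, any tree with a good edge is a linear combination of trees of *larger* weight. There are finitely many weights in each arity, so the all-bad trees span $\mathsf{Dendr}_\gamma$. By $(**)$ they form a basis.

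Badness does not depend on subscripts. Hence the all-bad trees still form a basis when each $\dashv_a$ is replaced by $\prec_a$ and each $\vdash_a$ by $\succ_a$.

Being all-bad now means that the left child of every $\prec$ is a leaf, and that the right child of a $\succ$ is never a $\succ$. So the all-bad trees are exactly
$$A\succ_p(\bullet\prec_qB),$$
where $A$ and $B$ are all-bad and either of the factors "$A\succ_p$" and "$\prec_qB$" may be absent. Identify this tree recursively with $\langle A,p,q,B\rangle$, as Loday does for $\gamma=1$. Then $\mathsf{Dendr}_\gamma(n)$ has as basis the edge-valued trees with $n$ vertices. There are $\gamma^{n-1}\frac1{n+1}\binom{2n}n$ of them.

The free algebra on one generator is $\bigoplus_n\mathsf{Dendr}_\gamma(n)$, and it remains to read off its products. Put $U=A\succ_p\bullet$ and $V=\bullet\prec_qB$. By (D1),
$$\langle A,p,q,B\rangle=U\prec_qB=A\succ_pV .$$
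By (D2) and (D3),
$$(U\prec_qB)\prec_aS=U\prec_{\min(a,q)}(B\prec_aS+B\succ_qS),$$
$$S\succ_a(A\succ_pV)=(S\succ_aA+S\prec_pA)\succ_{\min(a,p)}V.$$
If $B$ is empty, the first product is $U\prec_aS=\langle A,p,a,S\rangle$. If $A$ is empty, the second is $S\succ_aV=\langle S,a,q,B\rangle$. These are the stated formulas. ∎

The theorem is proved.

## 5. Complement: the pluritriassociative operad

The operad $\mathsf{Trias}_\gamma$ is obtained by adding a generator $\perp$ of value $00$. Its presentation and Koszulity are stated without proof in [G, Theorems 6.2.2 and 6.2.3]. Give $\perp$ the weight $02$ and add six rows to the table.

**Table 2.**

| left side | right side | val of both | wt(left) > wt(right) |
|---|---|---|---|
| $x\perp(y\perp z)$ | $(x\perp y)\perp z$ | $000$ | $024>022$ |
| $x\perp(y\dashv_az)$ | $(x\perp y)\dashv_az$ | $00a$ | $026>024$ |
| $x\vdash_a(y\perp z)$ | $(x\vdash_ay)\perp z$ | $a00$ | $113>112$ |
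| $(x\dashv_ay)\perp z$ | $x\perp(y\vdash_az)$ | $0a0$ | $042>033$ |
| $x\dashv_a(y\perp z)$ | $(x\dashv_ay)\dashv_az$ | $0aa$ | $046>044$ |
| $(x\perp y)\vdash_az$ | $x\vdash_a(y\vdash_az)$ | $aa0$ | $131>122$ |

**Proposition.** *The relations of Tables 1 and 2 present $\mathsf{Trias}_\gamma$. This operad has a PBW basis and is Koszul.*

*Proof.* Property $(*)$ still holds. The new good edges are $\dashv\circ_1\perp$, $\perp\circ_1\perp$, $\perp\circ_1\vdash$ and $\perp\circ_2\vdash$. So a tree with no bad edge is obtained from
$$(\cdots(\operatorname{comb}(u^1)\perp\operatorname{comb}(u^2))\cdots)\perp\operatorname{comb}(u^k),\qquad k\ge1,$$
by applying "$\dashv_{v_1}\bullet$", …, "$\dashv_{v_l}\bullet$" in turn. Its value $u^10\,u^20\cdots u^k0\,v$ determines it. Sections 2 and 3 now apply with these trees in place of the hooks, and with the words containing at least one $0$ as their values. ∎

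This basis differs from the "extended hooks" proposed in [G, Theorem 6.2.3], which are not a PBW basis when $\gamma\ge1$. Indeed, $\bullet\perp((\bullet\vdash_1\bullet)\dashv_1\bullet)$ is not an extended hook, although both of its two-vertex subtrees are.
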